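\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\rr}{\rightrightarrows}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Multiplicative forms from the Poincar\'e lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cabrera, M\u{a}rcu\c{t} and Salazar showed that every Spencer operator on the Lie algebroid of a local Lie groupoid comes from a unique germ of a multiplicative form, and that this form is given by an explicit integral. We give a short proof of their theorem, in all degrees and with coefficients in any representation, based on the Cartan calculus and the Poincar\'e lemma for one-forms on a convex set.
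\end{abstract}

\tableofcontents

\section{Introduction}

Poisson, Dirac and Jacobi structures are integrated by Lie groupoids carrying a \textbf{multiplicative form}. On the Lie algebroid such a form is recorded by an \textbf{IM-form} or, if it has coefficients in a representation, by a \textbf{Spencer operator}. The basic problem is to rebuild the form from these data. For groupoids with one-connected source fibers it has been solved by means of path spaces \cite{BCWZ}, the van Est theorem for the Weil algebra \cite{AC,LBM}, jet groupoids \cite{CSS}, and cocycles on sums of VB-groupoids \cite{BC,BD,CD,DE}.

For local Lie groupoids, Cabrera, M\u{a}rcu\c{t} and Salazar \cite{CMS} solved the problem by a closed formula, recalled in Theorem \ref{thm:main} below. Its simplest instance concerns trivial coefficients and the local groupoid $G_V\subset A$ which \cite{CMSloc} attaches to a spray $V$ on a Lie algebroid $A\to M$. Write $\phi^t_V$ for the flow of $V$, $u$ for the unit section, and $\alpha^p$ for the tautological form on $\wedge^pT^*M$.

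\begin{theorem}[{\cite[Theorem 1]{CMS}}]\label{thm:spray}
The relations $l(a)=u^*(i_a\omega)$ and $\nu(a)=u^*(i_ad\omega)$ put germs of multiplicative $k$-forms $\omega$ on $G_V$ in bijection with IM-$k$-forms $(l,\nu)$ on $A$, and
\[\omega=\int_0^1(\phi_V^t)^*\big(d\,l^*\alpha^{k-1}+\nu^*\alpha^k\big)\,dt.\]
\end{theorem}

The proof in \cite{CMS} turns an $E$-valued form on $G$ into a function on the groupoid $TG\oplus\dots\oplus TG\oplus(G\ltimes E^*)$. It requires a description of the Lie algebroid of this groupoid, a tubular structure on it, the local integration of Lie algebroid morphisms, and the results of \cite{DE} which identify Spencer operators with cocycles on that algebroid, compatibly with differentiation. The purpose of this note is to prove the general theorem without any of these, and without any other auxiliary groupoid, algebroid or complex.

Here is the argument for trivial coefficients. Put $D(a)=dl(a)+\nu(a)$, and denote by $\tau$ the target map and by $a^R$ the right-invariant vector field of $a\in\Gamma(A)$. We solve the system
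\begin{equation}\label{eq:intro}
i_{a^R}\omega=\tau^*l(a),\qquad \Lie_{a^R}\omega=\tau^*D(a),\qquad u^*\omega=0
\end{equation}
directly. The first equation is linear algebra; take \emph{any} solution $\psi$ of it. The IM conditions say that the error $a\mapsto\tau^*D(a)-\Lie_{a^R}\psi$ in the second equation is an ordinary closed one-form on each source fiber, with values in a fixed vector space. Adding a primitive to $\psi$ solves the system. Cartan's formula then tells us how $\omega$ changes along paths in the source fibers. The paths $t\mapsto tg$ give the integral formula, and the paths $t\mapsto (tg)h$ give multiplicativity.

Several ingredients come from earlier work. Bursztyn and Drummond \cite[\S 3.3]{BD} showed that \eqref{eq:intro} characterizes multiplicative forms on source-connected groupoids; they produce solutions through cocycles on sums of tangent groupoids. Integration of a closed one-form along the source fibers is how Weinstein and Xu \cite{WX} treat forms of degree zero. The paths $(tg)h$ are used in \cite{CMSloc} to integrate morphisms. The van Est arguments of \cite{AC,LBM} also rest on a fiberwise Poincar\'e lemma, for Weil algebras, and Proposition \ref{prop:solve} is an elementary substitute for it in the one degree needed here. The step that we have not seen elsewhere is the use of an arbitrary $\psi$, which reduces all degrees and all coefficients to the classical lemma for one-forms.

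\section{Spencer operators and their integration}

Subsections \ref{sub:forms}--\ref{sub:statement} fix the definitions and state the theorem. The proof occupies Subsections \ref{sub:solve}--\ref{sub:proof}.

\subsection{Forms with coefficients on local Lie groupoids}\label{sub:forms}

Throughout, $G\rr M$ is a \textbf{local Lie groupoid} in the sense of \cite{CMSloc}, with source $\sigma$, target $\tau$, units $u:M\hookrightarrow G$ and multiplication $\mu:G^{(2)}\dto G$, where $G^{(2)}=\{(g,h):\sigma(g)=\tau(h)\}$. A dashed arrow is a map defined near $M$, and the groupoid axioms are only required near $M$. Vectors in $\ker d\sigma$ are called \textbf{vertical}.

The Lie algebroid of $G$ is $q:A=\ker d\sigma|_M\to M$, with anchor $\rho=d\tau|_A$. The \textbf{Maurer-Cartan form} $\theta$ sends $\ker d_g\sigma$ isomorphically to $A_{\tau(g)}$ by right translation with $g^{-1}$, and is right-invariant. For $a\in\Gamma(A)$, let $a^R$ be the vertical vector field with $\theta(a^R)=a\circ\tau$. It is $\tau$-related to $\rho(a)$, and $[a^R,b^R]=[a,b]^R$.

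Fix a \textbf{representation} $E\to M$ of $G$, that is, linear isomorphisms $g\cdot{}:E_{\sigma(g)}\to E_{\tau(g)}$, smooth in $g$ and compatible with products near $M$. The induced representation of $A$ is
\[(\nabla_ae)_x=\frac{d}{dt}\Big|_{t=0}\,g_t^{-1}\cdot e(\tau(g_t)),\qquad e\in\Gamma(E),\]
where $g_t$ is a curve in $\sigma^{-1}(x)$ leaving $u(x)$ with velocity $a_x$. It extends to $\Omega(M;E)$ by the rule $\Lie_a(\xi\otimes e)=\Lie_{\rho(a)}\xi\otimes e+\xi\otimes\nabla_ae$.

A $k$-form $\omega$ with values in $\sigma^*E$, defined near $M$, is \textbf{multiplicative} if
\begin{equation}\label{eq:mult}
\mu^*\omega=h^{-1}\cdot\pr_1^*\omega+\pr_2^*\omega
\end{equation}
at all $(g,h)\in G^{(2)}$ near $M$.

Forms with values in $\sigma^*E$ have Lie derivatives along vertical vector fields. These are computed componentwise in a local frame pulled back from $M$; the frame does not matter, since the transition functions are constant on source fibers. Hence, for vertical $X$ and $Y$, the usual rules apply:
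\begin{equation}\label{eq:cartan}
i_Xi_Y=-i_Yi_X,\quad \Lie_{fX}=f\Lie_X+df\wedge i_X,\quad i_{[X,Y]}=[\Lie_X,i_Y],\quad \Lie_{[X,Y]}=[\Lie_X,\Lie_Y].
\end{equation}

Every $\eta\in\Omega(M;E)$ lifts to the $\sigma^*E$-valued form $\eta^R_g:=g^{-1}\cdot(\tau^*\eta)_g$, and
\begin{equation}\label{eq:lift}
u^*\eta^R=\eta,\qquad i_{a^R}\eta^R=(i_{\rho(a)}\eta)^R,\qquad \Lie_{a^R}\eta^R=(\Lie_a\eta)^R.
\end{equation}
Indeed, $(\xi\otimes e)^R=\tau^*\xi\otimes e^R$ and $a^R$ is $\tau$-related to $\rho(a)$, so the only thing to check is $\Lie_{a^R}e^R=(\nabla_ae)^R$. With $g_t$ as above for $x=\tau(g)$, this is the derivative at $t=0$ of $e^R(g_tg)=g^{-1}\cdot g_t^{-1}\cdot e(\tau(g_t))$.

\subsection{Spencer operators and linear forms}

An $E$-valued \textbf{Spencer operator} of degree $k$ \cite{CSS} is a pair formed by a bundle map $l:A\to\wedge^{k-1}T^*M\otimes E$ and an $\R$-linear map $D:\Gamma(A)\to\Omega^k(M;E)$ such that
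\begin{align}
i_{\rho(a)}l(b)&=-i_{\rho(b)}l(a),\tag{S1}\label{S1}\\
D(fa)&=fD(a)+df\wedge l(a),\tag{S2}\label{S2}\\
l([a,b])&=\Lie_al(b)-i_{\rho(b)}D(a),\tag{S3}\label{S3}\\
D([a,b])&=\Lie_aD(b)-\Lie_bD(a),\tag{S4}\label{S4}
\end{align}
for $a,b\in\Gamma(A)$ and $f\in C^\infty(M)$. If $k=0$, then $l=0$. A multiplicative form $\omega$ \textbf{integrates} $(l,D)$ when
\begin{equation}\label{eq:diff}
l(a)=u^*(i_{a^R}\omega),\qquad D(a)=u^*(\Lie_{a^R}\omega).
\end{equation}

Let $e_1,\dots,e_r$ be a local frame of $A$, with fiber coordinates $y^j$. By \eqref{S2}, $D$ is a local operator, so we may define the \textbf{linear form} $\Lambda\in\Omega^k(A;q^*E)$ of $(l,D)$ by
\begin{equation}\label{eq:Lambda}
\Lambda=\sum_j\big(y^j\,q^*D(e_j)+dy^j\wedge q^*l(e_j)\big).
\end{equation}
This does not depend on the frame, and it agrees with the definition in \cite{CMS}. There, $\Lambda$ is required to satisfy $m_t^*\Lambda=t\Lambda$ for the scalar multiplication $m_t$ of $A$, to pull back to $D(a)$ under each section $a$, and to give $l(a)$ on the zero section after contraction with the vertical lift of $a$. The form \eqref{eq:Lambda} has these properties by \eqref{S2}. It is the only one: differentiating the first property at $t=0$ shows that $\Lambda=\sum_j (y^jq^*\xi_j+dy^j\wedge q^*\zeta_j)$ for some forms $\xi_j,\zeta_j$ on the base, and the other two force $\xi_j=D(e_j)$ and $\zeta_j=l(e_j)$.

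\subsection{The integration theorem}\label{sub:statement}

A \textbf{tubular structure} is an open embedding $\varphi:A\dto G$ with $\sigma\circ\varphi=q$, $\varphi(0_x)=u(x)$ and $\frac{d}{dt}\big|_{t=0}\varphi(ta)=a$. Having fixed one, write
\[tg:=\varphi\big(t\varphi^{-1}(g)\big),\qquad \lambda_t(g):=\theta\Big(\frac{d}{dt}tg\Big)\in A_{\tau(tg)}.\]

\begin{theorem}[{\cite[Theorem 2]{CMS}}]\label{thm:main}
Let $G$ be a local Lie groupoid with a tubular structure and a representation $E$. Let $(l,D)$ be an $E$-valued Spencer operator of degree $k\geq0$, with linear form $\Lambda$. Then
\begin{equation}\label{eq:formula}
\omega_g=\int_0^1(tg)^{-1}\cdot(\lambda_t^*\Lambda)_g\,dt
\end{equation}
is a multiplicative $k$-form near $M$ and integrates $(l,D)$. Any multiplicative form integrating $(l,D)$ coincides with $\omega$ near $M$.
\end{theorem}

The identities for $\theta$, $a^R$ and $\eta^R$ in Subsection \ref{sub:forms} come from finitely many groupoid and action axioms, so they hold on a neighborhood of $M$ independent of $a,b,\eta$. Call an open set $U\supset M$ \textbf{admissible} if it lies in this neighborhood and is the image under $\varphi$ of a set with convex fibers. Using balls of variable radius in $A$, one sees that every neighborhood of $M$ contains an admissible one.

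\subsection{A linear system along the source fibers}\label{sub:solve}

The following proposition is the heart of the proof. It uses each of \eqref{S1}--\eqref{S4} once.

\begin{proposition}\label{prop:solve}
On any admissible $U$ there is a form $\omega\in\Omega^k(U;\sigma^*E)$ such that
\begin{equation}\label{eq:system}
i_{a^R}\omega=l(a)^R,\qquad \Lie_{a^R}\omega=D(a)^R,\qquad u^*\omega=0,\qquad\text{for all } a\in\Gamma(A).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: there is a form $\psi$ with $i_{a^R}\psi=l(a)^R$ for all $a$.} This condition is pointwise and affine, so by a partition of unity it suffices to meet it locally, for the members of a frame $e_1,\dots,e_r$ of $A$. Put $X_j=e_j^R$ and $\ell_j=l(e_j)^R$, and choose one-forms $\xi^j$ with $\xi^j(X_n)=\delta^j_n$. By \eqref{S1} and \eqref{eq:lift}, $i_{X_n}\ell_j=-i_{X_j}\ell_n$. Suppose that $i_{X_n}\psi=\ell_n$ for all $n<j$, and let $\chi=\ell_j-i_{X_j}\psi$. Then
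\[i_{X_j}\chi=0,\qquad i_{X_n}\chi=i_{X_n}\ell_j+i_{X_j}\ell_n=0\quad(n<j),\]
so $\psi+\xi^j\wedge\chi$ satisfies the equations for all $n\leq j$. Starting from $\psi=0$, we are done after $r$ steps.

\medskip
\emph{Step 2: the error is a closed one-form on each source fiber.} Set
\[c(a):=D(a)^R-\Lie_{a^R}\psi.\]
By \eqref{eq:cartan}, \eqref{eq:lift} and Step 1, the axioms \eqref{S2}, \eqref{S3} and \eqref{S4} give, in this order,
\begin{align}
c(fa)-\tau^*f\;c(a)&=\tau^*df\wedge\big(l(a)^R-i_{a^R}\psi\big)=0,\label{c1}\\
i_{b^R}c(a)&=\big(i_{\rho(b)}D(a)-\Lie_al(b)+l([a,b])\big)^R=0,\label{c2}\\
\Lie_{a^R}c(b)-\Lie_{b^R}c(a)-c([a,b])&=\big(\Lie_aD(b)-\Lie_bD(a)-D([a,b])\big)^R=0.\label{c3}
\end{align}

Call a form in $\Omega^k(U;\sigma^*E)$ \textbf{horizontal} if its contractions with vertical vectors vanish. As $\sigma$ is a submersion, these forms are the sections of $\sigma^*W$, where $W=\wedge^kT^*M\otimes E$. Locally they are sums of terms $f\,\sigma^*w$ with $w\in\Gamma(W)$, and $\Lie_X(f\,\sigma^*w)=X(f)\,\sigma^*w$ for vertical $X$. So, along a fiber $U_x=U\cap\sigma^{-1}(x)$, a horizontal form is a function with values in the vector space $W_x$; the operator $\Lie_X$ is its directional derivative, and $u^*$ is evaluation at $u(x)$.

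By \eqref{c2}, $c(a)$ is horizontal. By \eqref{c1}, its value at $g$ depends only on $a_{\tau(g)}$, that is, on $a^R_g$. Hence $\kappa(a^R_g):=c(a)_g$ defines a smooth bundle map $\kappa:\ker d\sigma|_U\to\sigma^*W$, which on each $U_x$ is a $W_x$-valued one-form. Equation \eqref{c3} says that this one-form is closed.

\medskip
\emph{Step 3: correcting $\psi$.} Define a smooth horizontal form by
\[\beta_g:=\int_0^1\kappa\Big(\frac{d}{dt}tg\Big)\,dt-(u^*\psi)_{\sigma(g)}\ \in W_{\sigma(g)}.\]
Since $\varphi$ identifies $U_x$ with a convex set, the Poincar\'e lemma says that $\beta|_{U_x}$ is a primitive of $\kappa|_{U_x}$. Thus $i_{a^R}\beta=0$, $\Lie_{a^R}\beta=c(a)$ and $u^*\beta=-u^*\psi$, and $\omega=\psi+\beta$ solves \eqref{eq:system}.
\end{proof}

\subsection{Variation along vertical homotopies}

\begin{lemma}\label{lem:var}
Let $\omega$ solve \eqref{eq:system} on an admissible set $U$. Let $\gamma_t:N\to U$, $t\in[0,1]$, be a smooth homotopy with $\sigma\circ\gamma_t$ independent of $t$, and put $v_t=\theta\big(\frac{d}{dt}\gamma_t\big):N\to A$. Then
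\begin{equation}\label{eq:var}
\gamma_1^*\omega-\gamma_0^*\omega=\int_0^1\gamma_t^{-1}\cdot v_t^*\Lambda\;dt,
\end{equation}
where, at $p\in N$, the factor $\gamma_t^{-1}$ is the action of the arrow $\gamma_t(p)^{-1}$.
\end{lemma}

\begin{proof}
We show that the integrand equals $\frac{d}{dt}\gamma_t^*\omega$, which is a local statement on $[0,1]\times N$. Choose a local frame $e_j$ of $A$ and put $f^j_t=y^j\circ v_t$, so that $\frac{d}{dt}\gamma_t=\sum_jf_t^j\,(e_j^R\circ\gamma_t)$. A frame of $E$ pulled back by $\sigma\circ\gamma_t$ does not depend on $t$, so Cartan's formula for a family of maps applies componentwise:
\begin{align*}
\frac{d}{dt}\gamma_t^*\omega
&=\sum_j\Big(f_t^j\,\gamma_t^*(i_{e_j^R}d\omega)+d\big(f_t^j\,\gamma_t^*(i_{e_j^R}\omega)\big)\Big)\\
&=\sum_j\Big(f_t^j\,\gamma_t^*(\Lie_{e_j^R}\omega)+df_t^j\wedge\gamma_t^*(i_{e_j^R}\omega)\Big)\\
&=\gamma_t^{-1}\cdot\sum_j\Big(f_t^j\,(\tau\circ\gamma_t)^*D(e_j)+df_t^j\wedge(\tau\circ\gamma_t)^*l(e_j)\Big).
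\end{align*}
Since $\tau\circ\gamma_t=q\circ v_t$, the last sum is $v_t^*\Lambda$ by \eqref{eq:Lambda}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}\label{sub:proof}

\begin{proof}
Let $\omega$ be a solution of \eqref{eq:system} on an admissible $U$, as given by Proposition \ref{prop:solve}. Applying $u^*$ to the first two equations gives \eqref{eq:diff}.

\medskip
\emph{The formula.} Take $N=U$ and $\gamma_t(g)=tg$ in Lemma \ref{lem:var}. Then $v_t=\lambda_t$, $\gamma_1=\mathrm{id}$, and $\gamma_0^*\omega=\sigma^*u^*\omega=0$. So \eqref{eq:var} is \eqref{eq:formula}. Note that this applies to every solution of \eqref{eq:system} on an admissible set.

\medskip
\emph{Multiplicativity.} Take $\gamma_t(g,h)=(tg)h$. As $[0,1]$ is compact, there is a neighborhood $N$ of $M$ in $G^{(2)}$ on which, for all $t\in[0,1]$, this product is defined, lies in $U$, and obeys the groupoid and action axioms. Now $\gamma_0=\pr_2$, $\gamma_1=\mu$, and $v_t=\lambda_t\circ\pr_1$ by right-invariance of $\theta$. Therefore \eqref{eq:var} and \eqref{eq:formula} give
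\[\mu^*\omega-\pr_2^*\omega=\int_0^1h^{-1}\cdot(tg)^{-1}\cdot\pr_1^*\lambda_t^*\Lambda\;dt=h^{-1}\cdot\pr_1^*\omega.\]

\medskip
\emph{Uniqueness.} Let $\omega'$ be any multiplicative form satisfying \eqref{eq:diff}. Pulling \eqref{eq:mult} back to $M\subset G^{(2)}$ gives $u^*\omega'=2u^*\omega'$, so $u^*\omega'=0$. The vector field $(a^R,0)$ on $G^{(2)}$ is related to $a^R$ by both $\mu$ and $\pr_1$, and its flow fixes $h$. Contracting \eqref{eq:mult} with it, or differentiating \eqref{eq:mult} along it, we obtain
\[\mu^*\zeta=h^{-1}\cdot\pr_1^*\zeta\qquad\text{for }\ \zeta=i_{a^R}\omega'\ \text{ and }\ \zeta=\Lie_{a^R}\omega'.\]
The pullback of this equation by $h\mapsto(u(\tau(h)),h)$ reads $\zeta=(u^*\zeta)^R$, on a neighborhood of $M$ independent of $a$. By \eqref{eq:diff}, $\omega'$ thus solves \eqref{eq:system} on some admissible set, and there it is given by \eqref{eq:formula}.
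\end{proof}

\begin{corollary}\label{cor:bij}
The relations \eqref{eq:diff} put germs along $M$ of multiplicative $E$-valued $k$-forms in bijection with $E$-valued Spencer operators of degree $k$.
\end{corollary}

\begin{proof}
It remains to see that, for $\omega$ multiplicative, the pair $(l,D)$ defined by \eqref{eq:diff} is a Spencer operator. The uniqueness argument derived \eqref{eq:system} without using \eqref{S1}--\eqref{S4}. Evaluate the four rules \eqref{eq:cartan} on $\omega$, for $X=a^R$, $Y=b^R$ and the function $\tau^*f$, and apply $u^*$. By \eqref{eq:system} and \eqref{eq:lift}, the results are \eqref{S1}--\eqref{S4}.
\end{proof}

\subsection{The case of spray groupoids}

The spray groupoid $G_V$ of \cite{CMSloc} is a neighborhood of the zero section of $A$. By its construction, the identity map is a tubular structure and $\theta\big(\frac{d}{dt}ta\big)=\phi_V^t(a)$. So Theorem \ref{thm:main} holds on $G_V$ with $\lambda_t=\phi_V^t$.

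For trivial coefficients, \eqref{S2} says that $\nu(a):=D(a)-dl(a)$ is a bundle map, and the \textbf{IM-forms} are the pairs $(l,\nu)$ obtained in this way from Spencer operators. By Cartan's formula, \eqref{eq:diff} becomes $l(a)=u^*(i_a\omega)$ and $\nu(a)=u^*(i_ad\omega)$. Since $l^*\alpha^{k-1}=\sum_jy^jq^*l(e_j)$ and $\nu^*\alpha^k=\sum_jy^jq^*\nu(e_j)$, equation \eqref{eq:Lambda} becomes $\Lambda=d\,l^*\alpha^{k-1}+\nu^*\alpha^k$. Theorem \ref{thm:spray} now follows from Theorem \ref{thm:main} and Corollary \ref{cor:bij}.

\subsection{A remark on global groupoids}

\begin{remark}[One-connected source fibers]
The same proof gives the global correspondence \cite[Theorem 1]{CSS} for a Hausdorff Lie groupoid $G$ with one-connected source fibers. One only has to replace the paths $tg$. Given $g_0\in G$, compose flows of compactly supported vertical vector fields to get an isotopy $\Phi_t$ of $G$ which preserves each source fiber and has $\Phi_0=\mathrm{id}$ and $\Phi_1(u(\sigma(g_0)))=g_0$. For $g$ near $g_0$, the path $p_t(g)=\Phi_t\big(t\,\Phi_1^{-1}(g)\big)$ joins $u(\sigma(g))$ to $g$ inside its source fiber, and depends smoothly on $g$.

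Now take $U=G$ in Proposition \ref{prop:solve}. Steps 1 and 2 are unchanged. In Step 3, $\kappa$ has a unique primitive on each fiber which vanishes at the unit, and these primitives fit together smoothly because they are the integrals of $\kappa$ along the paths $p_t(g)$. Lemma \ref{lem:var}, applied to $p_t(g)$ and to $p_t(g)h$, then gives multiplicativity and uniqueness on all of $G$, as in Subsection \ref{sub:proof}.
\end{remark}

\end{document}
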